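# Conserved charges and entropy near quantum phase transitions

Claude

*Autonomous unpublished manuscript*

## Abstract

A field $H$ coupled to a conserved charge is expected to scale like the temperature $T$ at a quantum critical point. We prove inequalities between the thermal and magnetic responses of XXZ magnets with arbitrary inhomogeneous couplings, without any scaling hypothesis. In every antiferromagnetic spin-1/2 chain with anisotropy between the XY and Heisenberg values, the entropy, the Curie constant and the ground-state magnetization have the same exponent. The generalized Wilson ratio, formed with the entropy, obeys a universal upper bound in $H/T$, and at a power-law critical point it can vanish at most logarithmically. For unfrustrated magnets in any dimension, the scaling dimension of $H$ is at least that of $T$.

## I. INTRODUCTION

Field and temperature are the usual thermodynamic probes of a quantum critical point. Sachdev [1] argued that, when the field couples to a conserved charge, the free energy takes the form

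$$F(T,H)=F(0,0)-c\,T^p\,\Omega(H/T). \tag{1.1}$$

(We set $k_B=\hbar=g=1$.) The field then has the scaling dimension of the temperature, and the Wilson ratio $W=TM/(HC)$, formed from the magnetization and the specific heat, depends only on $H/T$. His argument treats $H$ as a twist in imaginary time and assumes finite-size scaling.

The prediction is supported by large-$N$ expansions [2], by Bethe-ansatz solutions [3] and by the strong-disorder renormalization group [4]. Related Luttinger-liquid identities have been proved for clean chains at weak coupling [5]. Conservation alone is not sufficient, however. The ratio $W$ diverges in theories of itinerant ferromagnets [6], and it appears to vanish in frustrated magnets with many low-lying singlets [7]. Scaling theories with an anomalous charge dimension have also been proposed [8]. We know of no earlier microscopic criterion that guarantees the equality of the two dimensions at strong coupling, away from integrability.

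This paper supplies such a criterion, and it involves only the signs and anisotropies of the exchange constants. It gives equality of the dimensions in antiferromagnetic chains, whether periodic, aperiodic or random. On an arbitrary graph it gives an inequality, which applies to all bipartite Heisenberg antiferromagnets. The underlying bounds hold at every size and temperature, with explicit constants.

Several earlier ideas enter the proofs. We need the fugacity zeros of the quantum chain, a subject taken up by Katsura [9]. Real negative zeros are known for monomer-dimer systems and classical antiferromagnetic chains [10], and this property already fails on Ising ladders [11]. Our proof for the quantum chain combines cluster swapping [12] with a positivity argument modelled on those for claw-free graphs [13]. Lower bounds on entropy by charge fluctuations are known for free fermions [14]. For general graphs we use a form of the Asano–Suzuki–Fisher zero-free property [15]. That property has recently given spectral gaps in a field coupled to the order parameter [16], and convexity of the ground-state energy in the charge [17]. Here it is used to bound the full thermal trace.

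Section II states and proves the inequalities, and Section III draws their consequences for scaling. Section IV treats particular models. Section V shows what happens when the hypotheses are dropped.

## II. GENERAL INEQUALITIES

Consider $L$ spins-1/2 with Hamiltonian

$$\mathcal H=\sum_{x<y}\left[-J_{xy}(S^1_xS^1_y+S^2_xS^2_y)+V_{xy}S^3_xS^3_y\right]-\sum_xh_xS^3_x,\qquad J_{xy}\ge0 . \tag{2.1}$$

The conserved charge is $N=\sum_x n_x$, where $n_x=S^3_x+\frac12$. We call the model *unfrustrated* if $|V_{xy}|\le J_{xy}$ for all pairs. We call it a *repulsive chain* if only the bonds $(x,x+1)$ of an open chain are present and all $V_{x,x+1}\ge0$. After a rotation of one sublattice, a bipartite Heisenberg antiferromagnet has $V_{xy}=J_{xy}$.

Let $F(T,H)$ and $\rho$ be the free energy and Gibbs state of $\mathcal H-H\sum_xS^3_x$, with $\beta=1/T$. Write $S$ for the entropy and $T\chi={\rm Var}\,N$. The two quantities to be compared are

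$$\mathcal T(T)=F(0,0)-F(T,0),\qquad \mathcal E(H)=F(0,0)-\tfrac12\left[F(0,H)+F(0,-H)\right]. \tag{2.2}$$

The second is determined by the ground-state magnetization curve. A transition at nonzero field is covered by absorbing the critical field into $h_x$.

The Rényi entropy $S_2=-\ln{\rm Tr}\rho^2=2\beta[F(T/2,H)-F(T,H)]$ is the average of $S$ over temperatures between $T/2$ and $T$. Since $S$ increases with $T$,

$$S(T/2)\le S_2(T)\le S(T),\qquad \mathcal T(T)\le TS(T,0)\le \mathcal T(2T). \tag{2.3}$$

We shall prove the following three statements.

**(i)** *In a repulsive chain, for any $h_x$, real $H$ and $T>0$, there are numbers $a_j\in(0,1)$ such that*

$$\langle z^N\rangle=\prod_{j=1}^L(1-a_j+a_jz), \tag{2.4}$$

*and*

$$S_2\ \ge\ -\ln|\langle i^N\rangle|^2\ \ge\ 2T\chi . \tag{2.5}$$

**(ii)** *If the chain is also unfrustrated and $h_x=H=0$, then*

$$S_2\le T\chi\left[8\ln\frac{L}{T\chi}+3\right]. \tag{2.6}$$

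**(iii)** *For an unfrustrated model on any graph, with any $h_x$, and for every $\Lambda\ge3$,*

$$\mathcal T(T)\le 2\Lambda\,\mathcal E(4\Lambda T)+(\Lambda+2)\,LTe^{-\Lambda}. \tag{2.7}$$

For any distribution of the form (2.4), put $v_j=a_j(1-a_j)\le\frac14$. Then

$${\rm Var}\,N=\sum_jv_j,\qquad \langle e^{rN}\rangle\langle e^{-rN}\rangle=\prod_j\left[1+2v_j(\cosh r-1)\right]. \tag{2.8}$$

Taking $r=i\pi/2$ gives the second inequality of (2.5).

### A. Zeros of the partition function of a chain

Absorb $H$ into $h_x$. By the Trotter formula, $e^{-\beta\mathcal H}$ is a positive constant times a limit of products $G$ of gates

$$w^{n_x},\qquad 1+\epsilon S^+_{x\pm1}S^-_x,\qquad 1-\eta\,n_xn_{x+1},$$

with $w>0$, $\epsilon\ge0$ and $0\le\eta<1$. The sign of $\eta$ comes from $V\ge0$. We show that $Z(z)={\rm Tr}(z^NG)$ has only negative real zeros. Hurwitz's theorem then gives (2.4).

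Draw the sites as $L$ upward-directed lines on a cylinder with periodic time, and place the gates at distinct nonzero times. A hopping gate adds a short upward-slanting edge between neighboring lines. The resulting graph has no crossings, and its vertices are trivalent. A repulsion gate is marked by a horizontal *rung*, which is not an edge of the graph.

The trace is a sum over edge sets $\omega$ with equal inflow and outflow at each vertex. The weight of $\omega$ is a product of edge weights, times $1-\eta$ for each rung with both ends occupied. Its charge $N(\omega)$ is the number of lines occupied at time zero.

The modulus of $z$ can be absorbed into the gates, so it suffices to study

$$Q(\theta)=|Z(e^{i\theta})|^2 .$$

This is a sum over two replicas $\omega,\omega'$ with phase $e^{i\theta(N-N')}$. By trivalence, the edges used by exactly one replica form disjoint simple loops. Orient these loops forward along $\omega$ and backward along $\omega'$. Then $N-N'$ is the sum of their winding numbers. Reversing a loop gives another allowed pair, with the same product of edge weights.

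If both ends of a rung lie on loops, its two-replica weight is

$$(1-\eta)+\eta\,\mathbf 1[\text{the two strands are antiparallel}].$$

Expand these factors, and call the rung a *tie* when the second term is chosen. The weights of all other rungs are independent of the orientations. A *cluster* is a maximal set of loops connected by ties. Reversing a whole cluster preserves the weight.

*The total winding number $q$ of a cluster is $0$ or $\pm1$.* To see this, define an integer height on the cylinder which is larger by one on the right of each oriented loop of the cluster than on its left. A tie joins antiparallel strands, so it lies on the left of both or on the right of both. Tied loops therefore separate the same two heights. By connectedness the height takes only two consecutive values. Its change from one end of the cylinder to the other is $q$, which proves the claim.

Now fix a cluster $C$, including its ties, and sum over everything else. On the remaining edges the two replicas obey identical flow constraints, because their difference on $C$ consists of closed loops. Rungs with neither end on $C$ resum to a product of two identical one-replica weights.

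A rung with exactly one end on $C$ cannot be a tie. If $n,n'$ are the occupations at its other end, its weight is $1$ when $n=n'=0$ and $1-\eta$ otherwise. This weight equals

$$(1-\eta)+\eta(1-n)(1-n'). \tag{2.9}$$

Each term of (2.9) treats the replicas identically, and the replicas carry conjugate phases. Expanding these factors thus writes the remaining sum $R_C(\theta)$ as a nonnegative combination of squared moduli. So $R_C(\theta)\ge0$, and $R_C$ is unchanged when $C$ is reversed.

Differentiating $Q$ brings down $i$ times the sum of the cluster windings. Let $w_C\ge0$ be the weight of the edges and internal rungs of $C$. Pairing each cluster with its reverse gives

$$Q'(\theta)=-2\sin\theta\sum_{C:\,q=1}w_CR_C(\theta)\le0,\qquad 0\le\theta\le\pi . \tag{2.10}$$

If $Q$ vanished at some $\theta_0\in[0,\pi)$, it would vanish on all of $[\theta_0,\pi]$. This is impossible for a nonzero polynomial $Z$. Negative $\theta$ follows by conjugation, and (2.4) is proved.

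### B. Lower bound on the entropy of a chain

A *skeleton* consists of the summed edge occupations $\omega+\omega'$ and the set of ties. Every skeleton has an orientation compatible with its ties. Indeed, color the regions between the loops alternately black and white, and orient each loop with black on its left. A skeleton with $c$ clusters therefore has exactly $2^c$ compatible orientations. If its weight is $w$ and $k$ of its clusters have $q\ne0$, it contributes

$$w\,2^c(\cos\theta)^k \tag{2.11}$$

to $Q(\theta)$. At $\theta=\pi/2$ all these contributions are nonnegative.

The trace ${\rm Tr}\,G^2$ is a sum over the same skeletons with the same weights, except that the replicas are exchanged at time zero. The orientation of a loop must now reverse at each passage through time zero. This is impossible for a winding loop, which passes an odd number of times.

Only skeletons with $k=0$ can therefore contribute to ${\rm Tr}\,G^2$. Each does so in at most $2^c$ ways, since one binary choice fixes a cluster. Hence ${\rm Tr}\,G^2\le Q(\pi/2)$. In the Trotter limit this reads ${\rm Tr}\rho^2\le|\langle i^N\rangle|^2$, which completes (2.5).

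### C. Upper bound on the entropy of a chain

Let $h_x=H=0$ and $0\le V\le J$ on every bond. For a set $A$ of sites, let $P_A=\prod_{x\notin A}2S^1_x$ flip all spins outside $A$. We bound $\langle P_A\rangle$ from above by the purity and from below by the susceptibility.

For the upper bound we again use two replicas, in the spirit of Ginibre's duplicate variables [18]. At each site choose the basis

$$|+\rangle=|10\rangle,\quad |-\rangle=|01\rangle,\quad |e\rangle=\frac{|00\rangle+|11\rangle}{\sqrt2},\quad |o\rangle=\frac{|00\rangle-|11\rangle}{\sqrt2}.$$

On a bond, the nonzero off-diagonal elements of $-(\mathcal H\otimes1+1\otimes\mathcal H)$ are as follows.

| Process | Element |
|---|---|
| exchange of $+$ or $-$ with $e$ or $o$ | $J/2$ |
| $+-$ or $-+$ $\leftrightarrow$ $ee$ | $J/2$ |
| $+-$ or $-+$ $\leftrightarrow$ $oo$ | $-J/2$ |
| $ee\leftrightarrow oo$, and $eo\leftrightarrow oe$ | $-V/2$ |

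Multiply each basis state by $i^{\,n_o}(-1)^I$. Here $n_o$ counts the sites in state $o$, and $I$ counts the pairs $x<y$ with $e$ at $x$ and $o$ at $y$. The parity of $I$ changes only in the process $eo\leftrightarrow oe$. The number $n_o$ changes, by two, exactly in the other processes with a negative element. All off-diagonal elements thus become nonnegative, and $\rho\otimes\rho$ has nonnegative entries in the new basis.

The replica swap $\mathsf s_x$ exchanges $+$ and $-$ and fixes $e$ and $o$, so it is a permutation matrix in this basis. Flipping spin $x$ in both replicas gives $\mathsf s_x\mathsf t_x$, where $\mathsf t_x$ is diagonal, equal to $-1$ on $o$ and to $1$ otherwise. Dropping these signs can only increase the trace:

$$\langle P_A\rangle^2\le{\rm Tr}\Big[(\rho\otimes\rho)\prod_{x\notin A}\mathsf s_x\Big]={\rm Tr}\big[({\rm Tr}_A\rho)^2\big]\le2^{|A|}e^{-S_2}. \tag{2.12}$$

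The last step is the Cauchy–Schwarz inequality for the $2^{|A|}$ terms of the partial trace.

For the lower bound we use the random-loop representation [19]. Up to a constant, minus the bond Hamiltonian equals

$$\tfrac14(J-V)\,\Pi+\tfrac14(J+V)\,\big(|10\rangle+|01\rangle\big)\big(\langle10|+\langle01|\big),$$

where $\Pi$ transposes the two sites. Both coefficients are nonnegative. Expanding the exponential gives a positive measure on loops, which keep their time direction at the first operator and reverse it at the second. Each loop admits two spin assignments.

A loop with winding number $n$ contributes $\pm n/2$ to the total spin, with independent signs. If $\nu$ is the number of loops with odd winding, then $\mathbb E\,\nu\le4T\chi$.

A loop still admits two assignments when it carries an even number of spin flips, and none otherwise. So $\langle P_A\rangle$ is the probability that every loop crosses time zero an even number of times outside $A$. In each loop configuration this holds for at least one set $A$ of size $\nu$, obtained by choosing one crossing on each odd loop. For $0<\delta\le1$, Jensen's inequality and (2.12) give

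$$\delta^{4T\chi}\le\mathbb E\,\delta^{\nu}\le\sum_A\delta^{|A|}\langle P_A\rangle\le(1+\sqrt2\,\delta)^L\,e^{-S_2/2}. \tag{2.13}$$

Choose $\delta=T\chi/L$, which is at most $1/4$ by (2.8). Taking logarithms proves (2.6).

### D. Arbitrary graphs

A polynomial is *stable* if it has no zero with all its variables in the open upper half-plane. Label basis states by their sets of occupied sites. To a matrix $K$ attach the polynomial

$$\sum_{X,Y}K(X,Y)\prod_{x\in X}u_x\prod_{y\notin Y}u'_y . \tag{2.14}$$

We use two published results.

(a) If (2.14) is stable, then $K$, acting on the coefficients of multi-affine polynomials, maps stable polynomials to stable polynomials or to zero [20].

(b) Suppose a random set has a stable generating polynomial. Then its distinct occupation numbers have nonpositive covariances, and its size is a sum of independent Bernoulli variables. Its conditional laws at two consecutive sizes of positive probability can be coupled so that the smaller set lies inside the larger [21].

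From now on $K=e^{-\beta\mathcal H}$, a symmetric matrix with nonnegative entries. Its polynomial is known to be stable in the unfrustrated case [15,17], and the check is short. A bond gate of duration $\tau$ has a polynomial proportional to

$$a(u_1u_2+u_1'u_2')+b(u_1u_2'+u_2u_1')+c(u_1u_1'+u_2u_2'),$$

with $a=e^{-\tau V/2}$, $b=\cosh(\tau J/2)$ and $c=\sinh(\tau J/2)$. The eigenvalues of this quadratic form are proportional to $a+b+c$, $a-b-c$, $b-a-c$ and $c-a-b$. For $|V|\le J$ only the first is positive. The real and imaginary parts of a zero in the upper half-planes would span a plane on which the form is positive definite, so there is no such zero. Field gates merely rescale variables. Fact (a), the Trotter formula and Hurwitz's theorem now give stability for $K$.

Let $E_N$ be the lowest energy at charge $N$, and let $N_0$ minimize it. Define

$$f(X)=\sum_YK(X,Y),\qquad U_N(\beta)=\sum_{|X|=N}f(X),$$

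so that $U_N(2\beta)=\sum_{|X|=N}f(X)^2$. Put $B_k=\binom{L-N_0}{k}$ for $k\ge0$ and $B_k=\binom{N_0}{-k}$ for $k<0$. We first show that

$$\frac{U_{N_0+k}(\beta)}{U_{N_0}(\beta)}\le B_k\,e^{-\beta(E_{N_0+k}-E_{N_0})}. \tag{2.15}$$

Setting $u'=1$ in (2.14) shows that $f$ has a stable generating polynomial. Let $\mu_N=f/U_N$ on sets of size $N$. By (b), $\mu_{N_0}$ and $\mu_{N_0+k}$ have a coupling $\pi(X,X')$ supported on nested pairs. Each $X$ has at most $B_k$ partners, so

$$\sum_{X'}\mu_{N_0+k}(X')^2\ge\sum_{X,X'}\pi(X,X')^2\ge B_k^{-1}\sum_X\mu_{N_0}(X)^2 .$$

In terms of $R(\beta)=U_{N_0+k}/(B_kU_{N_0})$, this says $R(2\beta)\ge R(\beta)^2$. Thus $\beta^{-1}\ln R(\beta)$ does not decrease when $\beta$ is doubled. Its limit is $E_{N_0}-E_{N_0+k}$, because each sector has a nonnegative ground state. This proves (2.15).

Next fix a set $A$. For $0\le s,t\le\Lambda$, consider the probability measure on pairs $(X,Y)$ with partition sum

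$$e^{\Phi(s,t)}=\sum_{X,Y}K(X,Y)\,e^{-s|X\triangle A|-t|Y\triangle A|}, \tag{2.16}$$

where $\triangle$ is the symmetric difference. The new factors rescale the variables in (2.14), so stability persists. Charge conservation gives $|X|=|Y|=N$.

We need the variance of $N$ in this measure. Nested sets whose sizes differ by $|k|$ have distances to $A$ differing by at most $|k|$. Apply the coupling in (b) first to the tilt in $s$ and then to the tilt in $t$. The tilts then multiply the ratio in (2.15) by at most $e^{2\Lambda|k|}$. We also have, for $H\ge0$,

$$H|k|-(E_{N_0+k}-E_{N_0})\le2\mathcal E(H),\qquad \sum_kB_ke^{-\Lambda|k|}\le(1+e^{-\Lambda})^L .$$

The first holds because $2\mathcal E(H)$ is the sum of the two nonnegative energy gains, relative to the sector $N_0$, in the fields $\pm H$. Taking $H=4\Lambda T$ gives

$$\langle e^{\pm\Lambda(N-N_0)}\rangle_{s,t}\le e^{m},\qquad m=2\beta\,\mathcal E(4\Lambda T)+Le^{-\Lambda}.$$

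By (b), formula (2.8) applies to this measure. For $v\le\frac14$ and $\Lambda\ge3$, concavity gives

$$\ln[1+2v(\cosh\Lambda-1)]\ge8v\ln\cosh(\Lambda/2)\ge2\Lambda v .$$

It follows that ${\rm Var}_{s,t}N\le m/\Lambda$.

Fact (b), applied to $X$ together with the complement of $Y$, shows that every covariance ${\rm Cov}(\mathbf 1_{x\in X},\mathbf 1_{y\in Y})$ is nonnegative. By charge conservation these covariances add up to ${\rm Var}_{s,t}N$. The mixed derivative of $\Phi$ is a sum of the same covariances with signs, so

$$\partial_s\partial_t\Phi\le{\rm Var}_{s,t}N\le m/\Lambda . \tag{2.17}$$

Integrate over the square $0\le s,t\le\Lambda$ and use the symmetry of $K$:

$$K(A,A)\le e^{\Phi(\Lambda,\Lambda)}\le e^{\Lambda m}\,e^{2\Phi(\Lambda,0)-\Phi(0,0)}=e^{\Lambda m}\,\frac{(Df)(A)^2}{\sum_Xf(X)} .$$

Here $D(A,X)=e^{-\Lambda|X\triangle A|}$ is a tensor product of $2\times2$ matrices, with norm $(1+e^{-\Lambda})^L$. Summing over $A$, and writing $\mathbf 1$ for the vector of ones, we obtain

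$${\rm Tr}\,K\le e^{\Lambda m+2Le^{-\Lambda}}\,\frac{\langle\mathbf 1|K^2|\mathbf 1\rangle}{\langle\mathbf 1|K|\mathbf 1\rangle}\le e^{\Lambda m+2Le^{-\Lambda}}e^{-\beta E_{N_0}} .$$

This is (2.7).

The bound extends to arbitrary spins $s_x$, with $L=\sum_x2s_x$. Write each spin as a sum of $2s_x$ spins-1/2, and couple these constituents with $J=-V=\lambda$. The enlarged model is unfrustrated. The added term commutes with the rest of the Hamiltonian and selects the maximal spin on each site as $\lambda\to\infty$.

## III. SCALING OF FIELD AND TEMPERATURE

The bounds on $S_2$, $\mathcal T$ and $\mathcal E$ keep their form after division by $L$. They therefore hold for densities along any sequence of samples whose free energy per site converges. They also survive disorder averaging, since the right side of (2.6) is concave in $\chi$. Power laws below refer to such densities.

Consider first a repulsive chain, and define

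$$\Omega_T(r)=\frac{F(0,0)-\frac12[F(T,rT)+F(T,-rT)]}{\mathcal T(T)} .$$

For $h_x=0$ this is the function $\Omega$ of (1.1), normalized to one at $r=0$, before the limit $T\to0$ is taken. Equations (2.8) and (2.5) give

$$\Omega_T(r)=1+\frac{T}{2\mathcal T(T)}\sum_j\ln[1+2v_j(\cosh r-1)],\qquad T\sum_jv_j\le\mathcal T(T)-\mathcal T(T/2). \tag{3.1}$$

Since $F(T,H)\le F(0,H)$, it follows for real $r$ that

$$1\le\Omega_T(r)\le\cosh r,\qquad \mathcal E(rT)\le\mathcal T(T)\cosh r . \tag{3.2}$$

Each logarithm in (3.1) is analytic in the strip $|{\rm Im}\,r|<\pi$. On compact subsets of the strip it is bounded by a constant times $v_j$. By Montel's theorem, every sequence of chains and temperatures has a subsequence along which $\Omega_T$ converges, with all its derivatives, to an analytic function. In particular, the even part of the free energy has no structure on a field scale much smaller than $T$.

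Combining (3.2) with (2.7), every chain with $0\le V\le J$ obeys

$$\frac{\mathcal E(T)}{\cosh1}\ \le\ \mathcal T(T)\ \le\ 2\Lambda\,\mathcal E(4\Lambda T)+(\Lambda+2)LTe^{-\Lambda}. \tag{3.3}$$

For a power law with exponent $p$, the choice $\Lambda=p\ln(1/T)$ makes the last term negligible. Hence $\mathcal T(T)=T^{p+o(1)}$ if and only if $\mathcal E(H)=H^{p+o(1)}$, for any $h_x$.

At $h_x=0$ we may also use (2.3), (2.5), (2.6) and the convexity bound $\mathcal E(H)\le HM(0,H)\le\mathcal E(2H)$. The result is that *each of the three laws*

$$S(T,0)=T^{p-1+o(1)},\qquad T\chi(T,0)=T^{p-1+o(1)},\qquad M(0,H)=H^{p-1+o(1)} \tag{3.4}$$

*implies the other two.* These are the exponent relations contained in (1.1), now derived from the Hamiltonian.

In any dimension, (2.7) shows for unfrustrated models that

$$\mathcal E(H)=O(H^p)\quad\Longrightarrow\quad S(T,0)=O\!\left(T^{p-1}\ln^{p+1}(1/T)\right). \tag{3.5}$$

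Suppose one allows a general scaling variable $H/T^\phi$, so that $\mathcal T\propto T^p$ and $\mathcal E\propto H^{p/\phi}$. Then $\phi\ge1$ in every unfrustrated model, and $\phi\le1$ in every repulsive chain.

We turn to the Wilson ratio of chains with $h_x=0$. As in Ref. [7], we form it with the entropy:

$$W_S=\frac{TM}{HS},\qquad r=\frac HT>0 .$$

For a pure power law at $H=0$, $W_S=(p-1)W$. Differentiating (3.1) gives

$$M=\sum_j\frac{v_j\sinh r}{1+2v_j(\cosh r-1)},\qquad T\chi(T,H)=\sum_j\frac{v_j[\cosh r-2v_j(\cosh r-1)]}{[1+2v_j(\cosh r-1)]^2}.$$

Since $v_j\le\frac14$, a term-by-term comparison yields

$$2\tanh(r/2)\,T\chi(T,0)\le M\le\sinh r\;T\chi(T,H). \tag{3.6}$$

The entropy in a field is at least $2T\chi(T,H)$ by (2.5). By concavity and (3.2), it is at most

$$\frac{F(0,0)-F(2T,H)}{T}\le2\cosh(r/2)\,S(2T,0).$$

Together with (2.6), these estimates give

$$\frac{\tanh(r/2)}{r\cosh(r/2)}\;\frac{S(T/2,0)/S(2T,0)}{8\ln[L/T\chi(T,0)]+3}\ \le\ W_S(T,H)\ \le\ \frac{\sinh r}{2r}. \tag{3.7}$$

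The upper bound holds in every repulsive chain and contains no material parameter. The lower bound requires $V\le J$ as well.

If the entropy density lies between two constant multiples of $T^{p-1}$, the ratio of entropies in (3.7) is bounded below. By (3.4) the logarithm is then $O(\ln(1/T))$. So $W_S\ge c(r)/\ln(1/T)$ at low temperature, with $c(r)>0$.

## IV. MODEL SYSTEMS

### A. Critical chains and Luttinger liquids

Suppose a repulsive chain with $h_x=0$ does obey (1.1), with $\Omega(0)=1$ and $p>1$. The first inequality of (2.5), taken in the field $rT$, becomes

$${\rm Re}\,\Omega(r+i\pi/2)\ge2^{-p}\,\Omega(2r). \tag{4.1}$$

This constraint is sharp. It is an equality for free fermions ($V=0$), because $|1+ix|^2=1+x^2$ for each mode.

A Luttinger liquid has $p=2$ and $\Omega(r)=1+Wr^2$. Equation (4.1) then gives $W\le3/\pi^2$, which the uniform XY chain attains. For general $p$, (3.1) bounds the zero-field Wilson ratio of the scaling form:

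$$W(0)=\frac{\Omega''(0)}{p(p-1)}\le\frac{1-2^{-p}}{p(p-1)} . \tag{4.2}$$

### B. Random antiferromagnets

The Bhatt–Lee model [22] consists of independent pairs with exchange distribution $P(J)\propto J^{-\alpha}$. Ref. [1] verified (1.1) for it, with $p=2-\alpha$. It is a chain with every second bond removed.

Equation (3.4) shows that the equality of the thermal and magnetic exponents survives when those bonds are restored with arbitrary antiferromagnetic strengths, although $p$ may change. On random bipartite graphs, (3.5) continues to hold.

### C. Heisenberg antiferromagnets in any dimension

Take the spin-$s$ antiferromagnet with exchange $J$ on an even $d$-dimensional hypercubic torus. Gaussian domination [23] states that a uniform field lowers the ground-state energy by at most $H^2/(8dJ)$ per site. With $\Lambda=\ln(J/T)\ge3$, (2.7) bounds $\mathcal T$ per site by

$$\frac{T^2}{J}\left[\frac{4\Lambda^3}{d}+2s(\Lambda+2)\right]. \tag{4.3}$$

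The entropy density is therefore $O\big((T/J)\ln^3(J/T)\big)$. For the spin-1/2 chain this is the correct order, up to the logarithms.

Now suppose an unfrustrated model has constant ground-state magnetization for $|H|<H_c$. Choosing $\Lambda=H_c/4T$ gives, for $T\le H_c/12$,

$$\mathcal T(T)\le L\,(H_c/4+2T)\,e^{-H_c/4T}. \tag{4.4}$$

A magnetization plateau thus forces activated thermodynamics, including the contribution of all neutral excitations.

## V. FERROMAGNETS AND OTHER EXCEPTIONS

The lower bound on $\mathcal T$ needs the repulsive sign. The ferromagnetic chain, with $V=-J$, is unfrustrated. It has $\mathcal E=LH/2$ but $\mathcal T\propto LT^{3/2}$ [24], so the inequality $\phi\ge1$ can be strict. Spin-wave theory indicates the same for Néel order in $d\ge2$, where $\mathcal E\propto H^2$ and $\mathcal T\propto T^{d+1}$.

The upper bounds need a restriction on the anisotropy. Independent Ising pairs with $J=0$ and $V=2$ form a repulsive chain. They have $\mathcal E(H)=0$ for $|H|\le1$, while $\mathcal T\ge\frac12LT\ln2$.

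They also need the absence of frustration. Independent antiferromagnetic Heisenberg tetrahedra have a spin gap and two singlet ground states each, so they violate (2.7) at low temperature.

## VI. CONCLUSIONS

For antiferromagnetic spin-1/2 chains with $0\le V\le J$, the equality of the scaling dimensions of $H$ and $T$ is now a theorem, expressed by (3.3) and (3.4). It requires no integrability, translation invariance or weak coupling. The nonlinear response obeys the universal bounds (3.2) and (3.7). In any dimension, (2.7) shows that neutral excitations cannot dominate the entropy of an unfrustrated magnet by a power of $T$.

We have not proved that $\Omega_T$ converges without passing to a subsequence, or that its limit is the same for all members of a universality class. We do not know whether the logarithmic losses in (2.6) and (3.5) are necessary. In more than one dimension, the reverse inequality $\phi\le1$ at a critical point also remains open.
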